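# Infinitely many Lagrangian spheres in nearly Kähler six-manifolds, and new coassociative cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nearly Kähler $S^6$ and the flag manifold $F_{1,2}(\mathbb C^3)$ contain embedded Lagrangian 3-spheres and 3-tori of arbitrarily large volume. Hence $\mathbb R^7$ contains coassociative cones that are homeomorphic to $\mathbb R^4$ and have an isolated singularity of arbitrarily large density. We also prove that each of the six known closed simply connected nearly Kähler 6-manifolds contains infinitely many non-congruent closed embedded Lagrangians.

## 1. Introduction

A nearly Kähler 6-manifold $M$ has an $SU(3)$-structure $(J,\omega,\psi_++i\psi_-)$ with $d\omega=3\psi_+$ and $d\psi_-=-2\omega^2$. We take $M$ closed and connected. A **Lagrangian** will mean a closed, connected, *embedded* 3-manifold on which $\omega$ vanishes. It is minimal, and its cone is coassociative in the $G_2$-cone over $M$. Congruence refers to the compact group $\operatorname{Aut}(M)$ of isometries preserving $J$ up to sign.

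Six simply connected $M$ are known. Four are homogeneous [Bu]: $S^6$, $F=F_{1,2}(\mathbb C^3)$, $\mathbb{CP}^3$ and $S^3\times S^3$. The other two are the cohomogeneity one structures of Foscolo and Haskins on $S^6$ and $S^3\times S^3$ [FH].

### Previous results

The known Lagrangians are group orbits or are built from surfaces.

* Homogeneous Lagrangians were classified by Mashimo in $S^6$ [Ma], by Storm in $F$ [S1], and by Aslan and Liefsoens–Van der Veken in $\mathbb{CP}^3$ [A, LV].
* Further examples are circle bundles over superminimal surfaces in $F$ and $\mathbb{CP}^3$ [S2], and immersions into $S^3\times S^3$ built from minimal surfaces [BMVV].
* In $S^6$, ruled examples were described by Fox [Fo] and Lotay [L2]. Lotay showed that all examples then known are ruled by circles of constant radius.
* Lotay [L1, §6.2] derived the ODE for $T^2$-invariant coassociative cones in $\mathbb R^7$, but did not solve it.

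To my knowledge, only two embedded Lagrangian 3-spheres in $S^6$ were known: the totally geodesic one and the link of the Lawson–Osserman cone [LO, HL]. In the Foscolo–Haskins spaces I know of no previous examples except group orbits.

### New results

**Theorem A.** *Let $M$ be the homogeneous $S^6$ or $F$, and let $Y$ be $S^3$, $S^1\times S^2$ or $T^3$. Then $M$ contains a sequence of pairwise non-congruent Lagrangians diffeomorphic to $Y$ whose volumes tend to infinity. For some $c>0$ and all large $V$, at least $cV^2$ of them have volume at most $V$. In $S^6$, no open subset of any of them is ruled by circles of constant radius.*

Taking cones gives the following.

**Corollary B.** *There are coassociative, hence area-minimizing, cones in $\mathbb R^7$ that are smooth away from the origin, are homeomorphic to $\mathbb R^4$, and have arbitrarily large density.*

So the topology of a coassociative singularity does not bound its density. By contrast, a special Lagrangian cone in $\mathbb C^3$ with spherical link is a plane [Ha].

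**Theorem C.** *Let $M$ be simply connected and homogeneous, or a cohomogeneity one nearly Kähler structure on $S^6$ or $S^3\times S^3$. Then $M$ contains infinitely many pairwise non-congruent Lagrangians, each invariant under a 2-torus.*

Theorem C covers all six known spaces. For $\mathbb{CP}^3$ and the inhomogeneous spaces, its proof does not decide whether the examples are tori or unions of two solid tori.

We identify torus-invariant Lagrangians with closed orbits and chords of a singular Reeb flow (§2). Theorem A follows from a shooting argument in the spirit of Hsiang [Hs], using two monotone angles (§§3–5). Theorem C uses area preservation (§§6–7). That argument is inspired by the "two or infinitely many" theorems in [Fr, Ka, CHR], but does not rely on them.

## 2. The reduced flow

Let a 2-torus $T$ act effectively on $M$ by automorphisms. Let $U_1,U_2$ be the vector fields of a basis of the lattice $\ker\exp\subset\mathfrak t$. Put
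$$\nu=\omega(U_1,U_2),\qquad \alpha=\psi_-(U_1,U_2,\cdot),\qquad W=\alpha^\sharp,\qquad h=|U_1\wedge U_2|.$$
As in Russo–Swann [RS], Cartan's formula gives
$$d\nu=3\psi_+(U_1,U_2,\cdot),\qquad d\alpha=4\,\iota_{U_1}\omega\wedge\iota_{U_2}\omega-4\nu\omega .$$
Define
$$Q=\{\nu=0\}/T,\qquad \Gamma=\{h=0\}/T\subset Q,\qquad Q^*=Q\setminus\Gamma .$$

Over $Q^*$ the vectors $U_1,U_2$ are complex linearly independent. The vector $W$ is orthogonal to their complex span, $|W|=h$, and $JW$ is normal to $\{\nu=0\}$. Stabilizers embed in $SU(3)$, so the action is free there. Hence $(Q^*,\alpha)$ is a contact 3-manifold with Reeb field $R=W/h^2$. The direction of $R$ is characterized by
$$\omega(U,R)=0\quad\text{for all }U\in\mathfrak t. \tag{1}$$
Thus $\omega$ vanishes on the preimage of any Reeb trajectory.

Over $\Gamma$ there are two possibilities (compare [Ru]).

* The stabilizer is one-dimensional. It then lies in $SU(2)$, so it is a circle $H$. It fixes a surface, with normal weights $(1,-1)$.
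* The stabilizer is $T$, acting on the tangent space as the diagonal torus of $SU(3)$.

So $\Gamma$ is a trivalent graph, possibly with circle components. We call its points *edge points* and *vertices*, respectively.

**Proposition 2.1.** *The Reeb flow extends to a unique continuous flow on $Q$ whose trajectories meet $\Gamma$ at isolated times.*

*Call a trajectory segment a **chord** if it joins two distinct edge points and its interior misses $\Gamma$. The preimage of a chord is a Lagrangian. If $H,H'$ are the circles at its ends, this Lagrangian is $S^3$ when $H\cap H'=1$ and $S^1\times S^2$ when $H=H'$. The preimage of a periodic trajectory missing $\Gamma$ is a Lagrangian $T^3$. In both cases volume equals duration.*

*Proof. Step 1: a local time function.* Near a vertex, use normal coordinates $w\in\mathbb C^3$ and put $\tau=c\operatorname{Re}(w_1w_2w_3)$. Near an edge point, use coordinates $w\in\mathbb C^2$ normal to the fixed surface and put $\tau=c\operatorname{Re}(w_1w_2)$. Contract the constant part of $\psi_-$ with $U_1\wedge U_2$. For suitable phases of the coordinates and suitable $c>0$ (a function on the surface, in the second case), $\tau$ is $T$-invariant and
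$$W=\nabla\tau+O(|w|h),\qquad h\asymp|\nabla\tau|\gtrsim|\tau|^{2/3}.$$
Here $\nabla$ is the Euclidean gradient in $w$. Therefore
$$R\tau\asymp1,\qquad |R|\lesssim|\tau|^{-2/3},\qquad \tau|_\Gamma=0. \tag{2}$$
So a segment of small duration $\delta$ has length $O(\delta^{1/3})$. An incomplete trajectory converges to a point of $\Gamma$. A trajectory converging to such a point does so in finite time and with finite length.

*Step 2: edge points.* The field $W$ vanishes on the fixed surface. Its normal linearization at a point $p$ has eigenvalues $\pm c$, each of multiplicity two. By the stable manifold theorem for a normally hyperbolic manifold of zeros [Fe], the nearby points converging to $p$ form a smooth 2-disc. The circle $H$ rotates this disc. It lies in $\{\nu=0\}$ because $W\nu=0$. Its $T$-saturation is a smooth solid torus lying over a single trajectory. Thus exactly one trajectory arrives at $[p]$, and likewise exactly one leaves.

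*Step 3: vertices.* The functions $\mu_j=|w_j|^2-|w_3|^2$, $j=1,2$, are annihilated by $\nabla\tau$. Their derivatives along a trajectory, with respect to arclength, are therefore $O(|w|^2)$. On a trajectory converging to the vertex, the remaining length is $O(|\tau|^{1/3})=O(|w|)$. Hence $\mu_j=O(|w|^3)$. Also $\nu=\pm3c\operatorname{Im}(w_1w_2w_3)+O(|w|^4)$. So $w/|w|$ tends to the $T$-orbit of $-(1,1,1)/\sqrt3$ for an arriving trajectory, and of $(1,1,1)/\sqrt3$ for a departing one.

In polar coordinates with $\rho=|w|$, both $\nu/\rho^3$ and $W/\rho$ extend smoothly to $\rho=0$. Near either orbit, $\{\nu/\rho^3=0\}/T$ has coordinates $(\rho,\mu_1/\rho^2,\mu_2/\rho^2)$. In these, $W/\rho$ has a zero with eigenvalues in the ratio $1:-2:-2$, the last two belonging to $\{\rho=0\}$. Again exactly one trajectory arrives and exactly one leaves.

*Step 4: conclusion.* Concatenate arriving and departing trajectories. By (2), the resulting curves are equicontinuous, and their visits to $\Gamma$ are uniformly separated in time. Along any limit of such curves, $\tau$ is strictly increasing near $\Gamma$, so the limit is again such a curve. Uniqueness and the Arzelà–Ascoli theorem give continuity of the flow.

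By Step 2, the preimage of a chord is a smooth union of two solid tori with meridians $H$ and $H'$. The preimage of a periodic trajectory in $Q^*$ is a principal $T$-bundle over a circle. Finally, orbits have area $h$ and $|R|=1/h$, which gives the volume. ∎

**Lemma 2.2.** *If $T$ is a maximal torus of $\operatorname{Aut}(M)$, each congruence class contains at most $|N(T)/T|<\infty$ $T$-invariant Lagrangians.*

*Proof.* Suppose $L$ and $gL$ are $T$-invariant. Then $T$ and $gTg^{-1}$ are maximal tori of the stabilizer of $gL$. They are conjugate in it, so we may take $g\in N(T)$. ∎

## 3. A shooting lemma

Suppose we have a continuous injection $z=(z_1,z_2):Q\to\mathbb C^2\setminus0$, integers $d_1,d_2\ge2$, and numbers $\kappa_1,\kappa_2>0$. Put $B_j=\{z_j=0\}$ and write
$$z_j=|z_j|e^{2\pi i\vartheta_j/d_j}.$$
Then $\vartheta=(\vartheta_1,\vartheta_2)\in\mathbb R^2$ is defined on a covering of $Q\setminus(B_1\cup B_2)$. Consider the following conditions.

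* **(T1)** Multiplying $z_j$ by a $d_j$-th root of unity preserves $z(Q)$ and maps oriented trajectories to oriented trajectories. Conjugation $z\mapsto\bar z$ preserves $z(Q)$ and maps trajectories to reversed trajectories.
* **(T2)** The vertices lie in $B_1\cup B_2$, and elsewhere $\Gamma=\{\vartheta\in\mathbb Z^2\}$. For each $\beta\in\frac12\mathbb Z^2$, the set $\{\vartheta=\beta\}$ contains an arc running from $B_1$ to $B_2$.
* **(T3)** Along the flow each $\vartheta_j$ is nondecreasing, and $\vartheta_1+\vartheta_2$ increases at a rate bounded below by a positive constant.
* **(T4)** Let $\{i,j\}=\{1,2\}$ and $\varepsilon>0$. On every segment close enough to $B_i$ along which $\vartheta_j$ runs from one integer to the next, $\vartheta_i$ increases by at least $\kappa_i-\varepsilon$.

By (T1), each $B_j$ is the fixed set of a symmetry of the oriented trajectories. In our examples these symmetries come from automorphisms normalizing $T$, so they commute with the flow. We include this in (T1). Thus each $B_j$ is flow-invariant.

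**Lemma 3.1.** *Assume (T1)–(T4). Let $\lambda=(m,n)$ be a pair of coprime positive integers.*

1. *If $m<\kappa_1n$ and $n<\kappa_2m$, there is a segment from $\vartheta=0$ to $\vartheta=\lambda$ whose interior misses $\Gamma$.*
2. *If $m<\kappa_1(n-1)$ and $n<\kappa_2(m-1)$, there is a periodic trajectory missing $\Gamma$ on which $\vartheta$ advances in each period by a multiple of $\lambda$.*

*Different $\lambda$ give different trajectories. The durations are $O(|\lambda|)$ and tend to infinity with $|\lambda|$.*

*Proof.* In case 1 take $\beta=0$. In case 2 take $\beta\in\frac12\mathbb Z^2$ with $\det(\beta,\lambda)=\frac12$.

Start on the arc over $\beta$ and flow until $\vartheta_1+\vartheta_2$ has increased by $m+n$. By (T3) this takes time $O(|\lambda|)$, and the increment $\Delta\vartheta$ depends continuously on the starting point. If we start close enough to $B_1$, the whole segment stays close to $B_1$. Then $\Delta\vartheta_2<n$, since otherwise (T4) would also give $\Delta\vartheta_1>m$. Similarly $\Delta\vartheta_1<m$ if we start close to $B_2$. So some starting point gives $\Delta\vartheta=\lambda$.

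For $\beta'\in\frac12\mathbb Z^2$, (T1) provides a flow-reversing symmetry of the covering that acts by $\vartheta\mapsto2\beta'-\vartheta$. It fixes $\{\vartheta=\beta'\}$ pointwise, so it preserves every trajectory meeting this set. A trajectory passing over two such points $\beta',\beta''$ is therefore invariant under translation by $2(\beta''-\beta')$. It is periodic in $Q$ and advances in that direction.

Consequently our trajectory is periodic and determines $\lambda$. Moreover, all points of $\frac12\mathbb Z^2$ over which it passes lie on the line $\beta+\mathbb R\lambda$. In case 1 this line has no lattice point strictly between $0$ and $\lambda$. In case 2 it has no lattice point at all. Now use (T2).

Finally, fix a bound on the duration. The sets $B_1,B_2$ are disjoint, compact and invariant. So every segment within that bound stays a definite distance from at least one of them, and the corresponding $\Delta\vartheta_j$ is bounded. Since $m\asymp n$, this bounds $|\lambda|$. ∎

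In the next two sections, indices of coordinates lie in $\mathbb Z/3$ and $\zeta=e^{2\pi i/3}$.

## 4. The six-sphere

Give $\mathbb R\oplus\mathbb C^3$ the $G_2$-form $\varphi=dx\wedge\omega_0+\operatorname{Im}(dw_0\wedge dw_1\wedge dw_2)$. At $p\in S^6$ we have $\omega=\iota_p\varphi$. Let $T\subset SU(3)$ be the diagonal torus.

The function $\nu$ is a multiple of $\operatorname{Im}(w_0w_1w_2)$. So every point of $Q$ has a representative $(x,r)$ with $r\in\mathbb R^3$. Put
$$u_j=r_j^2,\qquad y=r_0r_1r_2,\qquad e=u_0u_1+u_1u_2+u_2u_0 .$$
Then $h^2$ is a constant multiple of $e$. Consider the following form of Lotay's system:
$$\dot x=-3y,\qquad \dot r_j=x\,r_{j+1}r_{j-1}+r_j(u_{j-1}-u_{j+1}). \tag{3}$$
This field is tangent to the sphere, has size $O(\sqrt e)$, and vanishes exactly where $e=0$. For $U=(0,i\xi_jr_j)$ with $\sum\xi_j=0$,
$$\varphi(p,U,\dot p)=\sum_j\xi_j\big[\dot xu_j-xr_j\dot r_j+r_j(\dot r\times r)_j\big]=-y\sum_j\xi_j=0 .$$
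By (1), after orienting $\mathfrak t$ suitably, (3) is a positive multiple of $R$, with factor $O(e)$. It implies
$$\dot y=xe,\qquad \dot u_j=2xy+2u_j(u_{j-1}-u_{j+1}).$$

Take
$$z_1=x+iy,\qquad z_2=\sum_j\zeta^ju_j,\qquad (d_1,d_2)=(2,3),\qquad(\kappa_1,\kappa_2)=(1,3).$$
The map $z$ is injective and nowhere zero on $Q$.

**(T1).** Use the antipodal map, cyclic permutation of the $w_j$, and $(x,w_0,w_1,w_2)\mapsto(x,-w_0,-w_2,-w_1)$.

**(T2).** The vertices are $x=\pm1$ and lie in $B_2$. The condition $\vartheta=0$ means $x>0$, $y=0$ and $u_0>u_1=u_2$. This is the half-edge $u_1=u_2=0$, $0<x<1$. The other three classes in $\frac12\mathbb Z^2/\mathbb Z^2$ contain the following arcs, all with $u_1=u_2$:
$$\{u_0=0,\ 0<x<1\},\qquad\{x=0,\ y>0,\ u_0>\tfrac13\},\qquad\{x=0,\ y>0,\ u_0<\tfrac13\}.$$

**(T3).** We have $\dot z_2=-2\sqrt3\,i\sum_j\zeta^ju_{j+1}u_{j-1}$. Hence
$$(\arg z_1)^{\cdot}=\frac{ex^2+3y^2}{x^2+y^2}\ge e,\qquad
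(\arg z_2)^{\cdot}=2\sqrt3\,\frac{\sum_j u_j(u_{j+1}-u_{j-1})^2}{\sum_j(u_{j+1}-u_{j-1})^2}\ge0. \tag{4}$$
Since (3) equals $O(e)R$, this proves (T3).

**(T4) near $B_2$.** This set consists of two arcs joining the vertices, on which $u_j=u=(1-x^2)/3$ and $|\dot x|=3u^{3/2}$. Along each arc $\vartheta_1$ runs from one integer to the next. By (4), the rate of $\arg z_2$ tends to $2\sqrt3\,u$ near these arcs. The integral of this rate along one arc is
$$\int_{-1}^1\frac{2\,dx}{\sqrt{1-x^2}}=2\pi .$$
By monotonicity we may discard the parts near the vertices. This gives $\kappa_2=3$.

**(T4) near $B_1$.** This set is the boundary of the triangle $\{x=0,\ \sum u_j=1\}$. Along each side $\vartheta_2$ runs from one integer to the next, and the corners are zeros of (3). A segment very close to a side therefore begins and ends with very long intervals of the time of (3), spent near corners.

By (4), $(\arg z_1)^\cdot\ge3\sin^2(\arg z_1)$. So each of these two intervals contains a moment when $\vartheta_1$ is within $\varepsilon/2$ of an integer. Along the middle of the side, $\vartheta_1$ increases by a definite amount, since $(\arg z_1)^\cdot\ge e$. For small $\varepsilon$ the two integers therefore differ. This gives $\kappa_1=1$.

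**Topology.** Over $\vartheta=(m,n)$, only $r_n$ is nonzero among the $r_j$, and $x$ has sign $(-1)^m$. The stabilizer is the circle acting trivially on $w_n$. Two different such circles intersect trivially. So for coprime $m<n<3m$, Lemma 3.1 gives

* a Lagrangian $S^3$ if $3\nmid n$;
* a Lagrangian $S^1\times S^2$ if $3\mid n$ and $m$ is odd.

**Lemma 4.1.** *For $m\ge7$, no open subset of these Lagrangians, or of the tori from Lemma 3.1, is ruled by circles of constant radius.*

*Proof.* The open chord, or periodic trajectory, is a real analytic curve. It is not contained in $\{x=0\}$, and it meets this set in at least $m$ points.

Suppose one ruling circle is not contained in a $T$-orbit. The map $z$ is polynomial of degree three on $\mathbb R^7$. So the image of the circle lies in an irreducible algebraic curve of degree at most six. By analyticity this curve contains the image of the whole chord or periodic trajectory, which forces $m\le6$.

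Otherwise, we may assume the circles lie in free $T$-orbits. On such a circle each $w_j$ is a trigonometric polynomial of degree at most one with constant modulus, hence a monomial. The exponents are $1,-1,0$ in some order, and the squared radius is some $u_j+u_k$. By analyticity one such sum, say $u_1+u_2$, is constant along the whole curve. By (3),
$$2xr_1r_2+r_0(u_1-u_2)=0 .$$
Since $m\ge2$, the curve has a point where $x\neq0$ and exactly one $r_j$ vanishes. The equation fails there. ∎

## 5. The flag manifold

Write $F=SU(3)/U(1)^2$, and let $T\subset PSU(3)$ be the diagonal torus. On off-diagonal matrices, the form of [S1] is
$$\omega(A,A')=\sum_a\operatorname{Im}\big(A_{a,a+1}\overline{A'_{a,a+1}}\big).$$
At $[k]\in F$, rotation of the $j$-th coordinate is represented by the matrix $(i\bar k_{ja}k_{jb})_{a\ne b}$.

It follows that $\nu$ is a multiple of the signed area of the triangle with sides $\bar k_{0a}k_{1a}$. This vanishes exactly when $k$ can be made real by multiplying rows and columns by phases. So points of $Q$ are represented by matrices $O\in SO(3)$.

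The doubly stochastic matrix $S_{ja}=O_{ja}^2$ determines the point of $Q$. Indeed, the three numbers $O_{0a}O_{1a}$ have known moduli and sum zero, so they are determined up to a common sign. This determines $O$ up to signs of rows and columns.

The graph $\Gamma$ consists of the nine edges $\{S_{ja}=1\}$. The stabilizer of such an edge is the circle on which the diagonal entries $j+1$ and $j+2$ agree. For different $j$ these circles intersect trivially.

### The equation

Write $O_a,S_a$ for columns, multiply vectors entrywise, and put
$$p_a=\prod_jO_{ja},\qquad q_j=\prod_aO_{ja},\qquad v_a=p_a\,O_{a+1}O_{a+2}.$$
Orthogonality of the rows gives $\sum_av_a=0$. This is exactly condition (1) for the field
$$\dot O_a=p_{a+1}O_{a+2}-p_{a+2}O_{a+1}, \tag{5}$$
whose body angular velocity is $-p$.

The vectors $(O_{j,a+1}O_{j,a+2})_a$, $j=0,1$, have cross product $\pm p$. So $h$ is a constant multiple of $|p|$. After orienting $\mathfrak t$, (5) is a positive constant times $|p|^2R$.

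Take $(z_1,z_2)=(z_+,z_-)$, $d_1=d_2=3$ and $\kappa_1=\kappa_2=2$, where
$$z_\pm=\frac13\sum_{j,a}\zeta^{j\pm a}S_{ja},\qquad\text{so that}\qquad S_{ja}=\frac13+\frac23\operatorname{Re}\big(z_+\zeta^{-j-a}+z_-\zeta^{-j+a}\big).$$
The map $z$ is injective. It is nowhere zero, because no real orthogonal matrix has all $S_{ja}=\frac13$.

**(T1).** Cyclic permutations of rows and columns preserve (5) and give all the required multiplications. Exchanging columns 1 and 2, and changing the overall sign, preserves (5) and exchanges $z_+$ and $z_-$. The same operation on rows reverses (5). The two together give $z\mapsto\bar z$.

**(T2).** The vertices are the permutation matrices, and each has $z_+z_-=0$. If $z_\pm$ are real, put $b=(1-z_+-z_-)/3$. Then
$$S=\begin{pmatrix}1-2b&b&b\\ b&b+z_-&b+z_+\\ b&b+z_+&b+z_-\end{pmatrix}.$$
Orthogonality of the last two rows of $O$ forces $b=0$ or $b^2=4(b+z_+)(b+z_-)$. If $z_\pm>0$, only $b=0$ is possible. So $\{\vartheta=0\}$ is the open edge $S_{00}=1$. By symmetry, the edge $S_{ja}=1$ lies over $\vartheta\equiv(j+a,j-a)\bmod 3$.

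The rotation about $(0,1,-1)$ through an angle with cosine $c$ has
$$z_+=-\tfrac14(1-c)(1+3c),\qquad z_-=\tfrac14(1+c)(3c-1).$$
The three intervals into which $\pm\frac13$ divide $(-1,1)$ give the remaining arcs.

**(T3).** We claim that
$$\operatorname{Im}(\bar z_\pm\dot z_\pm)=\frac{\sqrt3}4\,|Op\mp q|^2. \tag{6}$$
Since $|z_\pm|\le1$ and $|Op-q|^2+|Op+q|^2\ge2|p|^2$, this implies (T3).

For $v\in\mathbb R^3$ put $\hat v=\sum_j\zeta^jv_j$, and let $\mathbf 1=(1,1,1)$. If $v'\perp\mathbf 1$, then
$$\overline{\hat v}\,\hat v'=\tfrac32\langle v,v'\rangle+\tfrac{\sqrt3}2\,i\det(\mathbf 1,v,v').$$
Let $D_a=S_{a+1}-S_{a+2}$. We have $v_a\perp\mathbf 1$ and $\dot S_a=2(v_{a+1}-v_{a+2})$. Thus
$$3\dot z_\pm=\mp2\sqrt3\,i\sum_a\zeta^{\pm a}\hat v_a,\qquad 3\zeta^{\mp a}z_\pm=\tfrac32\hat S_a\pm\tfrac{\sqrt3}2\,i\hat D_a .$$
Multiplying these gives
$$\operatorname{Im}(\bar z_\pm\dot z_\pm)=\frac{\sqrt3}2\sum_a\Big(-\tfrac13\det(\mathbf 1,D_a,v_a)\mp\langle S_a,v_a\rangle\Big).$$
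Three identities now prove (6).

* Directly from the definitions, $\sum_a\langle S_a,v_a\rangle=\langle Op,q\rangle$.
* We have $\det(\mathbf 1,D_a,v_a)=-3p_a^2$. To see this, put $w=O_{a+1}+iO_{a+2}$. Then $\bar w_jw_{j+1}=-O_{ja}O_{j+1,a}+iO_{j+2,a}$. Hence $\det(\mathbf 1,\operatorname{Re}w^2,\operatorname{Im}w^2)=\sum_j\operatorname{Im}\big((\bar w_jw_{j+1})^2\big)=-6p_a$.
* We have $|p|=|q|$. Newton's identities give $6|p|^2=3-3\sum S_{ja}^2+2\sum S_{ja}^3$, which is invariant under transposition.

**(T4).** By the column exchange, it suffices to treat $\{z_+=0\}$. There $S$ is circulant, and orthogonality lets us choose square roots $o_j$ of its entries with $\sum o_jo_{j+1}=0$. So this set consists of the rotations $O(s)$ about $\mathbf 1$:
$$O(s)_{ja}=o_{j-a},\qquad o_j=\tfrac13\big(1+2\cos(s-2\pi j/3)\big).$$
On it,
$$p_a=P:=-\tfrac2{27}(1-\cos3s),\qquad \dot s=-\sqrt3P,\qquad z_-=\tfrac13(2e^{is}+e^{-2is}).$$
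Between consecutive vertices $s$ increases by $2\pi/3$, and $\vartheta_2$ runs from one integer to the next.

Write nearby points as $O(s)\exp(\eta\times\cdot)$ with $\eta\perp\mathbf 1$, and work to first order in $\eta$. Then
$$\delta O_{ja}=\eta_{a+2}\,o_{j-a-1}-\eta_{a+1}\,o_{j-a+1}.$$
Since $\sum_{j\ne k}o_j^2o_k=-3P$, we get $\delta p\equiv-\frac32P\,\mathbf 1\times\eta$ modulo real multiples of $\eta$. The body angular velocity is $\dot\eta+\frac{\dot s}{\sqrt3}(\mathbf 1+\mathbf 1\times\eta)$. So (5) gives $\dot\eta\equiv\frac52P\,\mathbf 1\times\eta$, which means
$$\frac{d}{ds}\arg\hat\eta=-\frac52 .$$
Substituting $\delta O$ into $z_+$ gives
$$\delta z_+=\tfrac23(1-\zeta)\Big(\sum_j\zeta^jo_jo_{j+1}\Big)\overline{\hat\eta}=\tfrac{4\sqrt3}9\sin(3s/2)\,e^{-is/2}\,\overline{\hat\eta}.$$
Thus $d\arg z_+/ds$ tends to $\frac52-\frac12=2$ along compact subarcs between vertices. Together with monotonicity, this proves (T4).

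**Topology.** For coprime $m,n$ with $\frac12<m/n<2$, Lemma 3.1 gives a chord joining two different edges. Its Lagrangian is $S^3$ if $3\nmid m+n$, and $S^1\times S^2$ otherwise.

**Proof of Theorem A.** For each $M$ and $Y$, we have found a Lagrangian for all but finitely many coprime pairs $\lambda$ in an open cone, subject to a congruence condition that holds with positive density. For the tori, use part 2 of Lemma 3.1 and a slightly smaller cone. The Lagrangians are distinct, and their volumes are $O(|\lambda|)$ and tend to infinity. Now apply Lemmas 2.2 and 4.1. ∎

## 6. Cohomogeneity one spaces

We prove Theorem C in three cases:

* **(I)** the homogeneous $\mathbb{CP}^3$;
* **(II)** an inhomogeneous cohomogeneity one $S^6$;
* **(III)** an inhomogeneous cohomogeneity one $S^3\times S^3$.

We use the following description, due to Podestà–Spiro ([PS]; see also [FH]). The group $G=SU(2)\times SU(2)$ acts with orbit space $[0,1]\ni t$ and principal isotropy the diagonal circle $K$. Each singular orbit is either $S^3=G/\Delta SU(2)$, or an $S^2$ moved transitively by one factor and fixed by the other. In (I) there are two $S^2$'s, one moved by each factor. In (II) there is an $S^3$ and an $S^2$, which we take to be moved by the second factor. In (III) there are two $S^3$'s. An $S^3$ orbit is Lagrangian, since it carries no nonzero invariant 2-form.

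Let $T$ be the image of the maximal torus of $G$. It is maximal in $\operatorname{Aut}(M)$. In (I) and (II), $\chi(M)\neq0$, so any torus has a fixed point and embeds in $SU(3)$. In (III), $\operatorname{Aut}(M)^0$ preserves a Lagrangian orbit $S^3$. It acts effectively there, so its rank is at most two.

By Lemma 2.2, it suffices to find infinitely many $T$-invariant Lagrangians.

### 6.1 The equations

Let $E_j,E_j'$, $j=1,2,3$, be standard bases of the two copies of $\mathfrak{su}(2)\cong(\mathbb R^3,\times)$, with $K$ generated by $E_3+E_3'$. Along a normal geodesic $\gamma(t)$ fixed by $K$, the tangent space splits into the $J$-invariant summands $\langle\gamma',E_3\rangle$ and $\langle E_1,E_2,E_1',E_2'\rangle$.

The pairing $\omega(E,E')$ between the two factors is nonzero on each principal orbit. Otherwise, differentiating along the orbit would give $\psi_+(E,E',\cdot)=0$ there. Since $E_3'=-E_3$ at $\gamma(t)$, the form $\psi_+$ would then vanish on a hyperplane, which is impossible.

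After moving $\gamma(t)$ by a $t$-dependent element of $\exp(\mathbb RE_3)$, we may therefore assume $\omega(E_1,E_1')=\omega(E_2,E_2')=0$ and
$$c:=\omega(E_1,E_2')=\omega(E_1',E_2)>0 .$$
Put
$$p=\omega(E_1,E_2),\qquad q=\omega(E_1',E_2'),\qquad \ell=\omega(E_3,\gamma')\ne0,\qquad\Delta=pq-c^2 .$$
These functions are bounded. The generator of $K$ acts on the second summand as $J$ on one complex line and as $-J$ on the other. Pairing it with $\omega$ gives an indefinite Hermitian form with matrix $\left(\begin{smallmatrix}p&c\\c&q\end{smallmatrix}\right)$. So $\Delta<0$.

At $g\gamma(t)$, put $(n,n')=\operatorname{Ad}_{g^{-1}}(E_3,E_3')$. Then $\nu$ is a multiple of $c(n_1n_2'-n_2n_1')$. Hence the points $\exp(-\theta_1E_2-\theta_2E_2')\gamma(t)$ identify $Q\cap\{0<t<1\}$ with $(0,1)\times\big((\mathbb R/2\pi\mathbb Z)^2/\pm1\big)$.

Write $a=\cos\theta_1$, $b=\cos\theta_2$ and $s_j=\sin\theta_j$. Condition (1) reads
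$$\ell a\,\dot t=s_1(p\dot\theta_1+c\dot\theta_2),\qquad-\ell b\,\dot t=s_2(c\dot\theta_1+q\dot\theta_2).$$
So, after orienting $\mathfrak t$, the field $R$ is a positive multiple of
$$\dot t=\frac\Delta\ell s_1s_2,\qquad\dot\theta_1=c\,s_1b+q\,as_2,\qquad\dot\theta_2=-p\,s_1b-c\,as_2. \tag{7}$$
The graph $\Gamma$ consists of four *long edges* $s_1=s_2=0$, and one further edge for each $S^2$ orbit.

Choose positive functions $\rho_j(t)$ with $\rho_1'/\rho_1=q\ell/\Delta$ and $\rho_2'/\rho_2=-p\ell/\Delta$. Then
$$(\rho_1a)^\cdot=-c\rho_1s_1^2\,b,\qquad(\rho_2b)^\cdot=c\rho_2s_2^2\,a. \tag{8}$$

### 6.2 A global section

The function $\cos\theta_j$ extends continuously over an $S^2$ orbit moved by the $j$-th factor. Choose continuous $\chi_j\ge0$ on $[0,1]$, vanishing exactly at those endpoints whose orbit is not of that kind. Put
$$\Phi=\chi_1a+i\chi_2b:Q\to\mathbb C,\qquad B=\Phi^{-1}(0).$$
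The set $B$ is the fixed set of the Weyl group element $-1$. That element preserves $\alpha$, so $B$ is flow-invariant.

There is one long edge in each quadrant of the $\Phi$-plane. The edge coming from an $S^2$ orbit is divided by $B$ into two *legs*, which lie over a coordinate axis. At an $S^3$ orbit, the long edges end on $B$. Almost every trajectory misses $\Gamma$, since those meeting it sweep out countably many surfaces.

**Lemma 6.1.** *Whenever a trajectory in $Q\setminus B$ meets a coordinate axis of the $\Phi$-plane, it crosses counterclockwise. This happens infinitely often in both time directions.*

*Proof.* For $0<t<1$, the first claim follows from (8). At a point of a leg, use the Weyl reflection of the factor fixing that $S^2$. It fixes the point, reverses the flow, and reflects $\Phi$ in the axis. So the trajectory crosses the axis. It crosses counterclockwise because it is a limit of trajectories missing $\Gamma$.

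Suppose a half-trajectory stays in an open quadrant. By (8), $\rho_1a$ and $\rho_2b$ are monotone on it, and one of them grows in modulus. Its limit set is invariant, so it contains a segment in $Q^*\cap\{0<t<1\}$. On that segment both functions are constant and not both zero. By (8), $s_1=s_2=0$ there, a contradiction. ∎

Thus $D=\Phi^{-1}((0,\infty))$ is a global section of $Q\setminus B$. It is the open rectangle $\theta_2=\pi/2$, $|\theta_1|<\pi/2$, $0<t<1$, except that in (I) one side is added and folded onto a leg. In every case it is an open disc.

On $D$, the form $d\alpha$ is a constant times $\ell ca\,dt\wedge d\theta_1$. So the return map extends to an orientation-preserving homeomorphism $f$ of the sphere $\Sigma=D\cup\{\infty\}$. It preserves a finite measure of full support, which we call area.

Let $\widetilde Q\cong D\times\mathbb R$ be the covering of $Q\setminus B$ on which $\arg\Phi$ is defined. Let $\Pi:\widetilde Q\to D$ be projection along the flow. Deck transformations induce the powers of $f$. A path that tends to $B$ with $\arg\Phi$ bounded projects to a path tending to $\infty$.

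**Lemma 6.2.** *Let $\phi$ be a positive power of $f$. Let $I$ be an arc joining two distinct fixed points of $\phi$, and suppose its iterates meet only at these ends. If $\Omega$ is either closed disc bounded by $I\cup\phi I$, then finitely many of the $\phi^n\Omega$, $n\geq 0$, cover $\Sigma$. In particular, the ends of $I$ are the only periodic points of $f$.*

*Proof.* Since $\phi$ preserves orientation, $\phi^n\Omega$ is the sector from $\phi^nI$ to $\phi^{n+1}I$, always taken in the same cyclic direction. These sectors have disjoint interiors until they have gone all the way round. Their interiors have equal positive area, so they do go round.

If there were another periodic point, we could pass to a power fixing it and choose $\Omega$ to omit it. ∎

### 6.3 Consequences of finiteness

**Assume from now on that there are only finitely many $T$-invariant Lagrangians.**

**Step 1: $f$ has exactly one periodic point $o$ in $D$.**

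There is a Weyl reflection $\sigma$ that fixes some point of $Q\setminus B$ but only finitely many points of $\Gamma$.

* In (II) and (III), use the reflection of the second factor. It sends $\Phi$ to $\bar\Phi$ and fixes $\theta=(0,\pi/2)$. Its fixed points in $\Gamma$ lie in the finite set $\Gamma\cap B$.
* In (I), use the element of $Sp(2)$ exchanging the two quaternionic coordinates. It sends $t$ to $1-t$ and fixes $[1:0:1:0]$, the midpoint of a long edge.

This involution preserves $B$ and reverses $\alpha$.

Only finitely many periodic trajectories are $\sigma$-invariant. Indeed, such a trajectory misses $\Gamma$, or contains a vertex, or contains a chord, or meets $\Gamma$ in a single point, which $\sigma$ must then fix. Each possibility occurs finitely often.

Lift $\sigma$ to an involution of $\widetilde Q$. It induces an involution of $\Sigma$ that reverses orientation, preserves area, and conjugates $f$ to $f^{-1}$. An orientation-reversing involution of the sphere with a fixed point is conjugate to a reflection [CK]. So its fixed set is a Jordan curve $\Lambda\ni\infty$, whose two sides have equal area.

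Points of $\Lambda\cap D$ lie on $\sigma$-invariant trajectories. So the set $P$ of periodic points on $\Lambda$ is finite. By reversibility, $\Lambda\cap f^n\Lambda\subset P$ for $n\ne0$. The curves $\Lambda$ and $f\Lambda$ meet in at least two points, because all four of their sides have equal area. Now apply Lemma 6.2 to an arc of $\Lambda$ between consecutive points of $P$, and to a power of $f$ fixing $P$.

**Step 2: the shape of the graph.**

Let $\widetilde\Gamma\subset\widetilde Q$ be the preimage of $\Gamma\setminus B$. Let $X$ be a finite union of its long edges and legs.

A segment between consecutive visits to $\Gamma$ is a chord, has a vertex as an end, or is a whole periodic trajectory. By Step 1 there are only finitely many such segments. Hence $\Pi|_X$ identifies only finitely many pairs of points, and there is $n_0$ such that
$$\Pi(X)\cap f^n\Pi(X)\subset\{o\}\qquad\text{for }|n|\ge n_0. \tag{9}$$

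Every Jordan curve in $\Pi(X)\cup\{\infty\}$ passes through both $o$ and $\infty$. Suppose instead that it misses one of these fixed points. Consider its complementary disc omitting that point. By (9), the iterates of this disc under $f^{n_0}$ have boundaries meeting pairwise in at most one point. So they are strictly nested or disjoint. Equal areas exclude nesting, and finite total area excludes disjointness.

We deduce two facts.

* **(a)** $\Pi$ is injective on each component of $\widetilde\Gamma$, and the images of two components share at most one point.
* **(b)** Every arc in $\widetilde\Gamma$ with both ends tending to $B$ contains a point over $o$.

### 6.4 The contradiction

**Case (I).** Here $\widetilde\Gamma$ is an infinite chain of long edges with a leg at each vertex. It is connected and contains two disjoint arcs of the form leg–edge–leg. Each has a point over $o$ by (b), contradicting (a).

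**Case (II).** Each component of $\widetilde\Gamma$ is a tripod whose three ends tend to $B$. By (a) and (b), its vertex lies over $o$. Any chord joining interior points of long edges now contradicts (a). We find one.

Let $r$ be the distance to the $S^2$ orbit. The number $|\Delta|$ is the volume spanned by $E_1,E_2,E_1',E_2'$, so $|\Delta|\asymp r^2$. The functions $\omega(E,E')$ vanish on this orbit. They are invariant under the centre of the first factor, which acts on the normal bundle as $-1$. Thus $c=O(r^2)$, and $pq=\Delta+c^2<0$ for small $r$.

By (7), $(s_1s_2)^\cdot$ equals $qs_2^2$ where $s_1=0$, and $-ps_1^2$ where $s_2=0$. Suppose $pq<0$ on all of $(0,1)$. Then $\dot t$ vanishes at most once on each trajectory missing $\Gamma$, contradicting Poincaré recurrence.

So $p$ or $q$ vanishes at some $t_0\in(0,1)$. If $q(t_0)=0$, then $\{t=t_0,\ \theta_1=0\}$ is the required chord. If $p(t_0)=0$, use $\{t=t_0,\ \theta_2=0\}$.

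**Case (III).** By (a) and (b), the periodic trajectory through $o$ meets each of the four long edges once. One long edge projects to two arcs $I_+,I_-$ from $o$ to $\infty$. We show that a logarithmic shear at the edges prevents their iterates from going round $o$.

At $\theta=0$, the linear part of (7) in $\theta$ is $\left(\begin{smallmatrix}c&q\\-p&-c\end{smallmatrix}\right)$, with eigenvalues $\pm\sqrt{-\Delta}$. Straighten the stable and unstable fibrations [Fe], equivariantly under $\theta\mapsto-\theta$, and rescale time. This gives coordinates $(\xi,\eta,s)\sim(-\xi,-\eta,s)$ in which
$$\dot\xi=\xi(1+\cdots),\qquad\dot\eta=-\eta(1+\cdots),\qquad\dot s=\xi\eta\,(k(s)+\cdots).$$
The dots denote terms that are $O(|\xi|+|\eta|)$.

We have $k\neq0$. Indeed, in linear eigencoordinates the coefficient of $\xi\eta$ in $\theta_1\theta_2$ is a nonzero multiple of the diagonal entry $c$. Quadratic corrections to $t$ do not change the coefficient of $\xi\eta$ in $\dot t$.

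Consider the passage from $\{\eta=\delta\}$ to $\{|\xi|=\delta\}$, for small $\delta$. The product $\xi\eta$ changes by a bounded factor, and the passage takes time comparable to $\log(1/|\xi|)$. Centre $s$ on the periodic trajectory and choose its sign suitably. The passage map is then
$$(\xi,s)\longmapsto\big(u\xi,\ s+u'\xi\log(1/|\xi|)\big), \tag{10}$$
where $u,u'$ are functions lying between positive constants.

The Weyl group permutes the four passages. Its elements either preserve both the flow and $d\alpha$, or reverse both. Inverting (10) and changing the sign of $s$ gives a map of the same form. So all four passages have the form (10) in consistently oriented coordinates. Between passages, the flow gives orientation-preserving local diffeomorphisms.

Call the germ of an arc at the origin *positive* if $s>0$ and $-Cs^2\le\xi\le o(s)$ along it, for some $C$. Call it *negative* if its image under $-1$ is positive. Consider an orientation-preserving local diffeomorphism followed by (10).

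* Suppose the differential does not preserve the $s$-axis. The diffeomorphism sends positive and negative germs to germs transverse to that axis, on opposite sides. Then (10) makes the germ with $\xi>0$ positive and the other negative.
* Suppose the differential preserves the $s$-axis. Its diagonal entries have the same sign, so the diffeomorphism preserves both types or exchanges them. The map (10) preserves each type. For a positive germ, the shear increases $s$ where $\xi\ge0$ and changes it by $o(s)$ where $\xi<0$.

Identify $D$ near $o$ with an outgoing transversal. We have shown that $f^2$ preserves each type. The germs of $I_\pm$ are $\{\xi=0,\ \pm s>0\}$.

Put $\phi=f^{2n_0}$. By (9), Lemma 6.2 applies to $I_+$. Let $\Omega$ be the disc bounded by $I_+\cup\phi I_+$ that omits the germ of $I_-$. Each $\phi^n\Omega$ is bounded near $o$ by two positive germs and omits a negative germ. So near $o$ it lies in an arbitrarily thin cone about the positive $s$-axis. Finitely many such discs cannot cover $\Sigma$, contradicting Lemma 6.2.

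This proves Theorem C in cases (I)–(III).

## 7. The homogeneous $S^3\times S^3$

We use a theorem of Cristofaro-Gardiner and Hutchings [CH]: *if a Reeb flow on a closed 3-manifold has only finitely many simple periodic orbits, then their periods are not all integer multiples of one number.*

Write $M=SU(2)^3/\Delta SU(2)$. The group $SU(2)^3$ covers $\operatorname{Aut}(M)^0$. Let $\mathbb T$ be a maximal torus, with generators $K_1,K_2,K_3$ from the three factors. Then $M/\mathbb T$ is the space of triples of unit vectors $(n_1,n_2,n_3)$ modulo $SO(3)$.

By invariance, $\omega(K_j,K_{j+1})$ is a nonzero constant times $\langle n_j,n_{j+1}\rangle$. So exactly two $\mathbb T$-orbits are Lagrangian, namely the two classes of orthonormal triples. A Weyl reflection exchanges them, so they have equal volume. Also, $\sum\xi_jK_j$ can vanish somewhere only if $\xi$ is proportional to $(1,\pm1,\pm1)$.

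Let $T\subset\mathbb T$ be any 2-torus whose Lie algebra contains none of these four vectors and is not a coordinate plane. Then $\Gamma$ is empty and $Q$ is a closed contact manifold. The two Lagrangian $\mathbb T$-orbits give Reeb orbits of equal period. By [CH] there is another periodic orbit. It gives a Lagrangian torus $L_T$ invariant under $T$ but not under $\mathbb T$.

The centralizer of $T$ in $\operatorname{Aut}(M)^0$ is $\mathbb T$. Hence $T$ is a maximal torus of the stabilizer of $L_T$, and the congruence class of $L_T$ determines the conjugacy class of $T$. There are infinitely many admissible $T$, and each is conjugate to only finitely many others. So the $L_T$ represent infinitely many congruence classes.

Together with Theorem A and §6, this completes the proof of Theorem C. ∎
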